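\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}

\title[Smooth families reaching the Arakelov bound]{Smooth families over
compact Shimura curves reaching the Arakelov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

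\begin{document}
\begin{abstract}
We determine the dimensions and Kodaira dimensions which occur for smooth
families over projective curves with a strictly maximal Higgs field and with
fibres of positive geometric genus. Contrary to an expectation of Viehweg and
Zuo, in each even dimension there are such families of minimal models of every
Kodaira dimension, in particular of general type. We also construct, in each
even dimension, a smooth family of Calabi-Yau manifolds over a compact Shimura
curve which reaches the Arakelov bound. This answers a question of Viehweg.
\end{abstract}
\maketitle

Let $Y$ be a complex projective curve, non-singular and of genus at least two,
and let $f:X\to Y$ be a smooth family, i.e.\ a smooth projective morphism with
connected fibres $F$. Write $n=\dim(F)$. The variation of Hodge structures
$R^kf_*\Q_X$ has the Higgs bundle
$$
E=\bigoplus_{p+q=k}E^{p,q}=\bigoplus_{p+q=k}R^qf_*\Omega^p_{X/Y},\qquad
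\theta:E^{p,q}\longrightarrow E^{p-1,q+1}\otimes\Omega^1_Y .
$$
If the geometric genus $p_g(F)$ is positive, one has the Arakelov inequality
\begin{equation}\tag{A}\label{ara}
\deg(f_*\omega_{X/Y})\ \leq\ \frac n2\cdot p_g(F)\cdot\deg(\Omega^1_Y).
\end{equation}
It is an equality whenever the Higgs field of $R^nf_*\Q_X$ is strictly maximal,
a notion introduced by Viehweg and Zuo in \cite{VZ1} and recalled in Section
\ref{secmax}. The same holds for semistable families with singular fibres over
$S\subset Y$, with $\Omega^1_Y(\log S)$ in place of $\Omega^1_Y$.

All the examples in \cite{VZ1} have fibres of Kodaira dimension zero, and its
authors doubted that a family of minimal models with $\kappa(F)>0$ could have a
strictly maximal Higgs field. M\"oller, Viehweg and Zuo \cite[Introduction]{MVZ}
left open whether for $\kappa(F)>0$ even the equality in (\ref{ara}) is
possible. The known results point towards a negative answer. For curves of genus
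at least two the inequality is strict by Tan \cite{Tan}; Teichm\"uller curves
reach the bound only for a proper subsheaf of $f_*\omega_{X/Y}$. L\"u, Yang and
Zuo \cite{LYZ} proved strictness for birational pluricanonical systems. Recently
Hu, L\"u and Zuo \cite{HLZ} showed that equality in (\ref{ara}) forces
$p_g(F)=1$, and that the corresponding equality for $f_*\omega^\nu_{X/Y}$ with
$\nu\gg0$ forces $\kappa(F)=0$.

Our first result, Theorem \ref{allkappa}, is that strict maximality does not
restrict the Kodaira dimension. {\it For every even $n$ and every
$\kappa\in\{0,\ldots,n\}$ there is a smooth family of minimal $n$-folds over a
compact Shimura curve, with $p_g(F)=1$ and $\kappa(F)=\kappa$, whose Higgs field
is strictly maximal in all weights.} By \cite{HLZ} and \cite{VZ1} no other values
of $n$, $\kappa(F)$ and $p_g(F)>0$ can occur over a projective curve.

A second question concerns Calabi-Yau manifolds. Over a projective curve they
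can reach the bound only for $n$ even \cite[6.1]{VZ1}, and for $n=2$ they do
\cite[7.5]{VZ1}. Problem 7.6 of \cite{VZ1} asks for strictly maximal examples in
even dimension $n\geq 4$, and Viehweg \cite[end of Section 3]{Vie} raised the
question for the equality in (\ref{ara}) alone. Our second result, Theorem
\ref{cy}, answers Viehweg's question. {\it For every even $n$ there is a smooth
family of simply connected Calabi-Yau $n$-folds over a compact Shimura curve for
which (\ref{ara}) is an equality.} For these families $R^nf_*\Q_X$ is the direct
sum of a strictly maximal variation of Hodge structures and a constant one. For
$n\geq 4$ the constant part is not concentrated in bidegree
$(\frac n2,\frac n2)$, so we do not solve \cite[7.6]{VZ1} in its literal form.

Both results come from one observation. A cubic polynomial whose zeros are
$N$-th roots of unity has an $N$-th root of unity as the product of its zeros.
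In Section \ref{secpencil} this gives, for $N=5$ and $N=6$, a pencil of surfaces
with only $N$ singular members. These are nodal, and in Section \ref{secres} we
resolve them simultaneously, keeping the total space projective and preserving a
finite group action. For $N=6$ one obtains in Section \ref{seckappa} surfaces of
Kodaira dimension two and one as quotients. For $N=5$ one obtains a complete
family of $K3$ surfaces with a non-symplectic involution, which is biregular on
every fibre. In Section \ref{seccy} we apply to it the construction of Borcea
\cite{Bor} and Voisin \cite{Vo}, iterated as in the work of Cynk and Hulek
\cite{CH}.

\section{Strictly maximal Higgs fields over projective curves}\label{secmax}

Throughout this section $Y$ is a projective curve of genus at least two, and
$\V$ is a polarized $\Q$ variation of Hodge structures of weight $k$ on $Y$, with
Higgs bundle $(E,\theta)$. We write $\theta^{(j)}$ for the $j$-th iterate of
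$\theta$.

\begin{definition}[{\cite[1.1 and 1.2]{VZ1}}]\label{defmax}
$\V$ is strictly maximal if $(E,\theta)$ is a direct sum of graded sub Higgs
bundles $F_i$, for $0\leq i\leq k$ and $k-i$ even, such that $F_i^{p,q}=0$ for
$|p-q|>i$, and such that
$$
\theta:F_i^{p,q}\longrightarrow F_i^{p-1,q+1}\otimes\Omega^1_Y
$$
is an isomorphism for $-i<p-q\leq i$.
\end{definition}

For example, $\V$ is strictly maximal if it is concentrated in one bidegree
$(p,p)$.

\begin{lemma}\label{lefschetz} \
\begin{enumerate}
\item[a.] $\V$ is strictly maximal if and only if
$$
\theta^{(p-q)}:E^{p,q}\longrightarrow E^{q,p}\otimes(\Omega^1_Y)^{p-q}
$$
is an isomorphism for all $p>q$.
\item[b.] Strict maximality is preserved under direct sums, direct factors and
tensor products.
\item[c.] If $\V$ is strictly maximal, then
$\deg(E^{k,0})=\frac k2\cdot{\rm rank}(E^{k,0})\cdot\deg(\Omega^1_Y)$.
\end{enumerate}
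\end{lemma}
\begin{proof}
Each $F_i$ in \ref{defmax} satisfies the condition in a). Conversely, this
condition gives a Lefschetz decomposition of $E$. For $p-q=i\geq0$ let $P_i$ be
the kernel of $\theta^{(i+1)}$ on $E^{p,q}$. Then the sheaves
$$
F_i=\bigoplus_{j=0}^i\theta^{(j)}(P_i)\otimes(\Omega^1_Y)^{-j}
$$
are as required.

The condition in a) can be checked at each point of $Y$. There it says that the
grading by $p-q$ and the lowering operator $\theta$ extend to a representation of
$\mathfrak{sl}_2$. This implies b). Part c) follows from a), since $E^{0,k}$ is
dual to $E^{k,0}$.
\end{proof}

We need the converse of c) in one case (see \cite[2.1]{VZ1}).

\begin{lemma}\label{weighttwo}
If $k=2$, if $E^{2,0}$ is invertible and if $\deg(E^{2,0})=\deg(\Omega^1_Y)$,
then $\V$ is strictly maximal.
\end{lemma}
\begin{proof}
Assume that $\theta^{(2)}=0$. Then the Higgs subsheaf generated by $E^{2,0}$ is
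isomorphic to $E^{2,0}$ or to $E^{2,0}\oplus(E^{2,0}\otimes(\Omega^1_Y)^{-1})$.
In both cases its degree is positive, whereas $(E,\theta)$ is semistable of
degree zero by \cite{Si}. So
$\theta^{(2)}:E^{2,0}\to E^{0,2}\otimes(\Omega^1_Y)^2$ is a non-zero map between
invertible sheaves of the same degree. It is an isomorphism, and
\ref{lefschetz}, a), applies.
\end{proof}

\section{Two pencils of intersections of quadrics}\label{secpencil}

\begin{notations}\label{base}
Let $N$ be $5$ or $6$, and let $\mu$ be the set of $N$-th roots of unity. On
$\BP^1$ we use homogeneous coordinates $\alpha,\beta$ and $t=\beta/\alpha$.
Let
$$
\varphi:Y\longrightarrow\BP^1
$$
be a connected finite covering, with ramification index two in every point over
$\mu$, and \'etale elsewhere. For example, one can adjoin to $\C(t)$ the square
roots of $(t-s)/(t-1)$, for all $s\in\mu\setminus\{1\}$. Put
$\sM=\sO_Y(\varphi^{-1}(1)_{\rm red})$. Then
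$\sM^2\simeq\varphi^*\sO_{\BP^1}(1)$, and we regard $\alpha$ and $\beta$ as
sections of $\sM^2$ without common zero. By the Hurwitz formula
\begin{equation}\label{hurwitz}
\deg(\Omega^1_Y)=\Big(\frac N2-2\Big)\cdot\deg(\varphi)=(N-4)\cdot\deg(\sM)>0.
\end{equation}
We are free to replace $Y$ by a connected finite \'etale covering. All the
constructions below are compatible with this.
\end{notations}

As in \cite{MVZ}, being a Shimura curve is understood up to finite \'etale
coverings.

\begin{lemma}\label{shimura}
$Y$ is a compact Shimura curve. For $N=5$ its quaternion algebra is defined over
$\Q(\sqrt5)$. For $N=6$ it is the quaternion algebra of discriminant $6$ over
$\Q$.
\end{lemma}
\begin{proof}
The map $t^N:Y\to\BP^1$ has ramification index $N$ in all points over $0$ and
$\infty$, index $2$ in all points over $1$, and it is \'etale elsewhere. So the
Fuchsian group of $Y$ has finite index in the triangle group of signature
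$(2,N,N)$. By Takeuchi's table \cite{Ta} these two triangle groups are
arithmetic, with quaternion algebras as stated.
\end{proof}

\begin{notations}\label{family}
Consider the projective bundle $\BP=\BP(\sO_Y^{\oplus N}\oplus\sM)$ over $Y$,
with the convention that $\sO_Y^{\oplus N}\oplus\sM$ is the direct image of
$\sO_\BP(1)$. Its homogeneous coordinates are sections
$$
y_s\in H^0(\BP,\sO_\BP(1)),\mbox{ \ for }s\in\mu,\mbox{ \ \ and \ \ }
z\in H^0(\BP,\sO_\BP(1)\otimes\sM^{-1}).
$$
Here and below we suppress the pullback of $\sM$ in the notation. Put
$$
q_k=\frac1N\sum_{s\in\mu}s^{-k}y_s^2,\mbox{ \ \ so that \ \ }
y_s^2=\sum_{k=0}^{N-1}q_ks^k .
$$
Let $Z'\subset\BP$ be defined by the $N-2$ equations
\begin{equation}\label{equations}
q_0=-\beta z^2,\qquad q_3=\alpha z^2,\qquad q_k=0\mbox{ \ for \ }4\leq k\leq N-1,
\end{equation}
all of which are sections of $\sO_\BP(2)$. Regarding $q_1$ and $q_2$ as
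additional variables, one can rewrite them as
\begin{equation}\label{cubic}
y_s^2=p(s)\mbox{ \ for }s\in\mu,\mbox{ \ \ where \ \ }
p(T)=\alpha z^2T^3+q_2T^2+q_1T-\beta z^2 .
\end{equation}
For $x\in Z'$ we write $I(x)=\{s\in\mu;\ y_s(x)=0\}$.
\end{notations}

So a fibre of $Z'$ is a covering of the plane with coordinates $(q_1:q_2:z^2)$,
branched along the line $z^2=0$ and along the $N$ lines $p(s)=0$. Such coverings
were studied by Hirzebruch \cite{Hi}. For $t\neq0,\infty$ the $N$ lines are dual
to a coset of a finite subgroup of a nodal cubic, a type of configuration
familiar from the orchard problem \cite{BGS}.

\begin{lemma}\label{local}
Let $x$ be a point of $Z'$.
\begin{enumerate}
\item[a.] One has $\#I(x)\leq3$. If $z(x)=0$, then $\#I(x)\leq1$.
\item[b.] If $\#I(x)\leq 2$, then $Z'\to Y$ is smooth of relative dimension two
in $x$.
\item[c.] The divisor $z=0$ of $Z'$ is $C_0\times Y$, where
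$$
C_0=\{q_0=q_3=q_4=\cdots=q_{N-1}=0\}\subset\BP^{N-1}
$$
is a smooth connected curve.
\item[d.] If $\#I(x)=3$, then $x$ lies over a point of $\varphi^{-1}(\mu)$. For a
suitable local parameter $\tau$ on $Y$ the germ of $Z'$ in $x$ is
$$
x_1^2+x_2^2+x_3^2=\tau^2 .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
We trivialize $\sM$ locally and use (\ref{cubic}). The polynomial $p$ is non-zero
in $x$. If $z(x)\neq0$, this holds since $\alpha$ and $\beta$ have no common
zero. If $z(x)=0$, it holds since some $y_s(x)$ is non-zero. In the second case
$p=T(q_2T+q_1)$, and a) follows.

For $s\neq s'$ the linear forms $q_1s+q_2s^2$ and $q_1s'+q_2s'^2$ are
independent. So for $\#I(x)\leq2$ the functions $z$ and $p(s)$, for $s\in I(x)$,
are part of a coordinate system on the space with coordinates $(z,q_1,q_2)$,
relative to $Y$. Locally, the affine cone over $Z'$ is obtained by taking square
roots of these coordinates $p(s)$ and of some units. This proves b), and it shows
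that the divisor $z=0$ is smooth over $Y$. As a complete intersection, $C_0$ is
connected.

Assume now that $I=I(x)$ has three elements. Then $z$ and $\alpha$ are non-zero
in $x$, and we may assume $z=1$ and $\alpha=1$ nearby. In $x$ one has
$p=\prod_{s\in I}(T-s)$, hence $t$ takes the value
$$
t_0=\prod_{s\in I}s\ \in\ \mu .
$$
A monic cubic is determined by its values on $I$, and these are arbitrary. So we
may replace the coordinates $(q_1,q_2,t)$ by the three functions $p(s)$, for
$s\in I$. The polynomial $p-\prod_{s\in I}(T-s)$ has degree at most two. Computing
its value in $T=0$ by Lagrange interpolation, one finds
$$
t_0-t=\sum_{s\in I}a_s\,p(s),\mbox{ \ \ with \ \ }
a_s=\prod_{s'\in I\setminus\{s\}}\frac{s'}{s'-s}\neq0 .
$$
On $Y$ one can write $t_0-t=\tau^2$. The $y_s$ with $s\notin I$ are square roots
of units. Hence the germ of $Z'$ is the hypersurface
$\sum_{s\in I}a_sy_s^2=\tau^2$.
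\end{proof}

We call the points in \ref{local}, d), the nodes of $Z'$. There are finitely many
of them. The fibres $F'$ of $Z'\to Y$ are complete intersection surfaces with at
most ordinary double points, and $H^1(F',\sO_{F'})=0$. Since
$\omega_{\BP/Y}=\sO_\BP(-N-1)\otimes\sM$, adjunction gives
\begin{equation}\label{canonical}
\omega_{Z'/Y}=\sO_{Z'}(N-5)\otimes\sM .
\end{equation}

\begin{notations}\label{groups}
The group $G=\{\pm1\}^\mu$ acts on $Z'$ over $Y$ by $y_s\mapsto\epsilon_sy_s$ and
$z\mapsto z$. Its characters are $\chi_J(\epsilon)=\prod_{s\in J}\epsilon_s$, for
$J\subset\mu$. We define a group $H$ of automorphisms of $Z'$ over $Y$.
\begin{enumerate}
\item[i.] For $N=5$ let $H$ be generated by $\iota=(-1,\ldots,-1)\in G$. On $\BP$
this is the involution $z\mapsto-z$.
\item[ii.] For $N=6$ let $\zeta$ be a primitive third root of unity and let
$$
K=\{\epsilon\in G;\ \epsilon_s=\epsilon_{-s}\mbox{ for all }s,\mbox{ and }
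\epsilon_1\epsilon_\zeta\epsilon_{\zeta^2}=1\},
$$
a group of order four. The substitution $\rho$ with $y_s\mapsto y_{\zeta s}$ and
$z\mapsto z$ multiplies $q_k$ by $\zeta^k$. So it acts on $Z'$, and it normalizes
$K$. Let $H=K\rtimes\langle\rho\rangle$, a group of order twelve.
\end{enumerate}
\end{notations}

\begin{lemma}\label{action} \
\begin{enumerate}
\item[a.] For $N=5$ the fixed locus of $\iota$ on $Z'$ is $C_0\times Y$.
\item[b.] For $N=6$ the group $K$ acts freely on $Z'$.
\item[c.] The $G$-orbit of a node has eight elements.
\item[d.] On a fibre $F'$ let $\Omega$ be the generator of $\omega_{F'}(5-N)$ given
by the Poincar\'e residue. Then $G$ acts on $\Omega$ by $\chi_\mu$. For $N=6$ the
group $H$ fixes $\Omega$, as well as the corresponding generator $\Omega_0$ of
$\omega_{C_0}(-2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a fixed point of $\iota$ either $z$ or all the $y_s$ vanish. A non-trivial
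element of $K$ changes the sign of four of the $y_s$. In a fixed point either
these four vanish, or $z$ and the other two do. So a) and b) follow from
\ref{local}, a). In a node $z$ and exactly three of the $y_s$ are non-zero, which
gives c).

A linear substitution which preserves the space of equations multiplies the
residue by its determinant, divided by its determinant on that space. The group
$G$ fixes the equations, and $\chi_\mu$ is trivial on $K$. The permutation $\rho$
is even, and it multiplies the four equations by $1$, $1$, $\zeta^4$ and
$\zeta^5$, whose product is $1$.
\end{proof}

\section{Projective simultaneous resolutions}\label{secres}

Each node of $Z'$ has two small analytic resolutions, which replace it by a
smooth rational curve. By Atiyah \cite{At} both are smooth over $Y$, and both
induce the minimal resolution on the fibre. The strict transforms of a Weil
divisor have opposite degrees on the two exceptional curves. An arbitrary choice
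of small resolutions need be neither projective nor compatible with $H$.

\begin{proposition}\label{resolution}
After replacing $Y$ by a finite \'etale covering, there exists a small resolution
$\sigma:Z\to Z'$ such that $Z$ is projective and such that the action of $H$
lifts to $Z$. In particular the induced morphism $g:Z\to Y$ is a smooth family.
\end{proposition}
\begin{proof}
Start with any analytic small resolution $Z^0\to Z'$. The map $g^0:Z^0\to Y$ is a
proper submersion, so $\W=R^2g^0_*\Q_{Z^0}$ is a local system on all of $Y$. Over
$U=Y\setminus\varphi^{-1}(\mu)$ the groups $G$ and $H$ act on $\W$, preserving the
intersection form. Automorphisms of $\W|_U$ extend uniquely to $\W$. So one has
an orthogonal decomposition $\W=\bigoplus_{J\subset\mu}\W_J$, where $G$ acts on
$\W_J$ by $\chi_J$. The sub local system
$$
\A=\bigoplus_{\#J\leq4}\W_J
$$
and the orthogonal projection ${\rm pr}:\W\to\A$ are compatible with the action
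of $H$.

On a fibre over $U$ the holomorphic two forms are spanned by $\Omega$, for $N=5$,
and by $z\Omega$ and the $y_s\Omega$, for $N=6$. By \ref{action}, d), their
characters are $\chi_J$ with $\#J\geq5$. These characters are real, so $\A|_U$ is
of bidegree $(1,1)$. Its monodromy preserves a lattice and a positive definite
form, hence it is finite. Replacing $Y$ by an \'etale covering, we assume from now
on that $\A$ is constant.

For a node $x$ over $y\in Y$ let $e_x\in\W_y$ be the class of the exceptional
curve. For fixed $y$ these classes are pairwise orthogonal and of square $-2$, in
particular linearly independent. On a nearby fibre $e_x$ is the vanishing cycle
of $x$, up to sign. Hence $\gamma e_x=\pm e_{\gamma x}$ for $\gamma$ in $G$ or in
$H$.

\begin{claim}\label{nonzero}
For each node $x$ the class $v_x=\sum_{h\in H}he_x$ satisfies
${\rm pr}(v_x)\neq0$.
\end{claim}
\begin{proof}
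Let $N=5$. Since $\chi_\mu(\iota)=-1$, all $H$-invariant classes lie in $\A$. By
\ref{action}, a), one has $\iota x\neq x$. So $v_x=e_x\pm e_{\iota x}$ is non-zero.

Let $N=6$. By \ref{action}, b), the stabilizer $H_x$ of $x$ has order one or three.
It acts on $e_x$ by signs, hence trivially, and
$$
v_x=\#H_x\cdot\sum_{x'\in Hx}\pm e_{x'} .
$$
Assume that ${\rm pr}(v_x)=0$. The class $v_x$ is $K$-invariant, and no character
$\chi_J$ with $\#J=5$ is trivial on $K$. So $v_x$ lies in $\W_\mu$, and it is an
eigenvector for $G$. Then the set $Hx$ is stable under $G$, and by \ref{action},
c), its cardinality is divisible by $8$. However $\#Hx$ is $4$ or $12$.
\end{proof}

The intersection form is non-degenerate on the vector space $H^0(Y,\A)^H$. For $a$
in this space one has
$$
\#H\cdot(a.e_x)=(a.{\rm pr}(v_x)).
$$
So by \ref{nonzero} none of the finitely many linear forms $a\mapsto(a.e_x)$ is
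zero. We choose $a\in H^0(Y,\A)^H$ with $(a.e_x)\neq0$ for all nodes $x$.

Let $\tilde Z$ be the blowing up of the nodes of $Z'$, a projective manifold. By
the theorem of the fixed part \cite[4.1.1]{De} and by the semisimplicity of
polarizable Hodge structures, $a|_U$ is the restriction of a rational class of
bidegree $(1,1)$ on $\tilde Z$. A positive multiple of this class is the class of a
divisor. Take its image in $Z'$ and add up the translates under $H$. One obtains
an $H$-invariant Weil divisor $D$ on $Z'$, whose class on the fibres over $U$ is
$ra$, for some $r>0$.

The strict transform of $D$ on $Z^0$ defines a global section of $\W$. It is equal
to $ra$ on $U$, hence everywhere. So this strict transform has non-zero degree on
each exceptional curve. Therefore in each node there is exactly one small
resolution for which the strict transform of $D$ has positive degree on the
exceptional curve. Let $\sigma:Z\to Z'$ be given by these choices. Then the strict
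transform of $D$ is $\sigma$-ample, and since $Z'$ is projective, so is $Z$. Since
$D$ is $H$-invariant, each $h\in H$ carries the resolution chosen in $x$ to the
one chosen in $hx$. So $H$ acts on $Z$.
\end{proof}

The morphism $\sigma$ is crepant, $\sigma_*\sO_Z=\sO_{Z'}$, and the sections of
$\sO_{F'}(1)$ are the linear forms in the $y_s$ and $z$. So (\ref{canonical})
implies
\begin{equation}\label{direct}
g_*\omega_{Z/Y}=\sM\mbox{ \ for }N=5,\mbox{ \ \ and \ \ }
g_*\omega_{Z/Y}=\sM^{\oplus6}\oplus\sM^2\mbox{ \ for }N=6 .
\end{equation}
In the second case the factors $\sM$ correspond to the forms $y_s\Omega$, and the
factor $\sM^2$ to $z\Omega$.

\section{Families of positive Kodaira dimension}\label{seckappa}

In this section $N=6$, and $g:Z\to Y$ is the family constructed in
\ref{resolution}.

\begin{proposition}\label{general}
$f_2:X_2=Z/K\to Y$ is a smooth family of minimal surfaces of general type with
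$p_g=1$, $q=0$ and $c_1^2=4$. One has
$$
\deg(f_{2*}\omega_{X_2/Y})=\deg(\Omega^1_Y),
$$
and $R^2f_{2*}\Q_{X_2}$ is strictly maximal.
\end{proposition}
\begin{proof}
By \ref{action}, b), the covering $Z\to X_2$ is \'etale of degree four. So $f_2$
is a smooth family. The canonical sheaf of a fibre of $g$ is the pullback of
$\sO_{F'}(1)$. It is nef, of square $16$, and the fibre has no holomorphic one
forms. Hence the fibres of $f_2$ are minimal of general type, with $c_1^2=4$ and
$q=0$.

None of the $y_s$ is $K$-invariant. By \ref{action}, d), and by (\ref{direct}) one
finds
$$
f_{2*}\omega_{X_2/Y}=(g_*\omega_{Z/Y})^K=\sM^2 .
$$
By (\ref{hurwitz}) this sheaf has the same degree as $\Omega^1_Y$, and
\ref{weighttwo} applies.
\end{proof}

\begin{remark}\label{todorov}
The fibres of $f_2$ are surfaces of the kind constructed by Todorov \cite{To};
see \cite{Za} for their description as quotients of intersections of four
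quadrics. Outside of $\varphi^{-1}(\mu)$ their canonical sheaf is ample. The
canonical curve of each fibre is the zero divisor of $z\Omega$. It is the smooth
curve $C_0/K$, independently of the fibre.
\end{remark}

\begin{proposition}\label{elliptic}
Let $X_1$ be the blowing up of the reduced singular locus of $Z/H$. Then
$f_1:X_1\to Y$ is a smooth family of minimal surfaces of Kodaira dimension one,
with $p_g=1$ and $q=0$, and $R^2f_{1*}\Q_{X_1}$ is strictly maximal.
\end{proposition}
\begin{proof}
One has $Z/H=X_2/\langle\rho\rangle$. We start with the action of $\rho$ on the
canonical curve.

\begin{claim}\label{genus}
The curve $C_0/K$ has genus five, and $C_0/H$ has genus one.
\end{claim}
\begin{proof}
The holomorphic one forms on $C_0$ are the $Q\cdot\Omega_0$, where $Q$ is a
quadratic form in the $y_s$, taken modulo $q_0$, $q_3$, $q_4$ and $q_5$. By
\ref{action}, d), the generator $\Omega_0$ is $H$-invariant. A monomial
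$y_sy_{s'}$ is $K$-invariant if and only if $s'=\pm s$. So a basis of the
$K$-invariant forms is given by
$$
q_1,\quad q_2,\quad y_1y_{-1},\quad y_\zeta y_{-\zeta},\quad
y_{\zeta^2}y_{-\zeta^2}.
$$
The automorphism $\rho$ multiplies the first two by $\zeta$ and $\zeta^2$, and it
permutes the last three cyclically. Its space of invariants is one dimensional.
\end{proof}

In particular $\rho$ acts non-trivially on each fibre $F$ of $f_2$. It preserves
the two form $\eta=z\Omega$, whose divisor is the smooth curve $C=C_0/K$. Let $a$
and $b$ be the eigenvalues of $\rho$ on the tangent space of $F$ in a fixed point.
They are third roots of unity, not both equal to $1$.
\begin{enumerate}
\item[i.] If the point does not lie on $C$, the invariance of $\eta$ gives $ab=1$.
The quotient has a singularity of type $A_2$.
\item[ii.] If it lies on $C$, choose coordinates $(u,v)$ in which $\rho$ is
diagonal and $C=\{v=0\}$. Up to a unit $\eta=v\,du\wedge dv$. So $ab^2=1$, hence
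$a=b$. The quotient is the cone over the twisted cubic.
\end{enumerate}
In both cases neither $a$ nor $b$ is $1$. Linearizing $\rho$ on $X_2$ one sees that
near a singular point $Z/H\to Y$ is analytically the product of one of these two
singularities with a disk. For both of them one blowing up gives the minimal
resolution. Hence $f_1$ is a smooth family, and its fibres $F_1$ are the minimal
resolutions of the surfaces $F/\langle\rho\rangle$. Quotient singularities being
rational, one has $q(F_1)=0$ and
$$
f_{1*}\omega_{X_1/Y}=(g_*\omega_{Z/Y})^H=\sM^2 .
$$
So $p_g(F_1)=1$, and the strict maximality follows from (\ref{hurwitz}) and
\ref{weighttwo}.

It remains to compute the divisor of $\eta$ on $F_1$. In case i) the resolution is
crepant. In case ii) it has a chart with coordinates $u^3$ and $v/u$, in which the
exceptional curve is $u^3=0$, and
$$
v\,du\wedge dv=\frac13\cdot\frac vu\cdot d(u^3)\wedge d\Big(\frac vu\Big).
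$$
So no exceptional curve occurs in the divisor of $\eta$. This divisor is the strict
transform $\bar C\simeq C_0/H$ of the image of $C$, with multiplicity one. By
\ref{genus} and by the adjunction formula $2\bar C^2=0$. Thus the canonical divisor
of $F_1$ is effective, non-zero, nef and of square zero. Therefore $F_1$ is minimal
and $\kappa(F_1)=1$.
\end{proof}

\begin{theorem}\label{allkappa}
For integers $n\geq1$, $p_g\geq1$ and $\kappa$ the following conditions are
equivalent:
\begin{enumerate}
\item[a.] $n$ is even, $p_g=1$ and $0\leq\kappa\leq n$.
\item[b.] There is a smooth family $f:X\to Y$ of $n$-folds of geometric genus $p_g$
and of Kodaira dimension $\kappa$, over a projective curve of genus at least two,
such that $R^nf_*\Q_X$ is strictly maximal.
\item[c.] There is a family as in b), such that moreover $Y$ is a Shimura curve,
$\omega_F$ is semi-ample for every fibre $F$, and $R^kf_*\Q_X$ is strictly maximal
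for all $k$.
\end{enumerate}
In c) one can use the same curve $Y$ for all $n$ and $\kappa$.
\end{theorem}
\begin{proof}
Let us show that a) implies c). By \ref{shimura}, after replacing $Y$ by an
\'etale covering, there is a universal family $f_0:X_0\to Y$ of Abelian surfaces
with multiplication by the quaternion algebra of discriminant $6$. The variation of
Hodge structures $R^1f_{0*}\Q_{X_0}$ is strictly maximal (see \cite{VZ2} or
\cite[Section 7]{VZ1}). By \ref{lefschetz}, b), so are its wedge products.

Together with \ref{elliptic} and \ref{general} we have, for $i=0,1,2$, a smooth
family $f_i:X_i\to Y$ of minimal surfaces with $p_g=1$ and of Kodaira dimension
$i$, whose cohomology is strictly maximal in all weights. Write $n=2m$ and
$\kappa=i_1+\cdots+i_m$ with $i_j\in\{0,1,2\}$, and choose
$$
X=X_{i_1}\times_Y\cdots\times_YX_{i_m}.
$$
The fibres have a semi-ample canonical sheaf, geometric genus one and Kodaira
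dimension $\kappa$. By the K\"unneth formula and by \ref{lefschetz}, b), all the
$R^kf_*\Q_X$ are strictly maximal.

Obviously c) implies b). The remaining implication is a combination of two known
results. By \ref{lefschetz}, c), a family as in b) satisfies the equality in
(\ref{ara}). By \cite[Theorem A]{HLZ} each subsheaf of $f_*\omega_{X/Y}$ of rank at
least two has slope strictly smaller than $\frac n2\deg(\Omega^1_Y)$. Hence
$p_g=1$. By \cite[6.2]{VZ1} a non-constant strictly maximal $\Q$ variation of Hodge
structures of weight $n$ with $h^{n,0}=1$ on a projective curve has even weight.
\end{proof}

\section{Calabi-Yau manifolds of even dimension}\label{seccy}

By a Calabi-Yau $n$-fold we mean a simply connected projective manifold $F$ with
$\omega_F\simeq\sO_F$ and with $H^0(F,\Omega^p_F)=0$ for $0<p<n$. In this section
$N=5$, and $g:Z\to Y$ is again the family constructed in \ref{resolution}.

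\begin{proposition}\label{k3} \
\begin{enumerate}
\item[a.] $g:Z\to Y$ is a smooth family of $K3$ surfaces, $g_*\omega_{Z/Y}=\sM$ and
$\deg(\sM)=\deg(\Omega^1_Y)$.
\item[b.] The fixed locus of the involution $\iota$ of $Z$ is $C=C_0\times Y$, and
$C_0$ has genus five.
\item[c.] The $\iota$-invariant part of $R^2g_*\Q_Z$ is constant, and the
anti-invariant part $\T$ is strictly maximal.
\end{enumerate}
\end{proposition}
\begin{proof}
The fibres are minimal resolutions of intersections of three quadrics in $\BP^5$
with at most ordinary double points. So a) follows from (\ref{direct}) and
(\ref{hurwitz}). Part b) follows from \ref{action}, a), since $C_0\times Y$
contains no node, and since $C_0$ is a smooth intersection of three quadrics in
$\BP^4$. We saw in the proof of \ref{nonzero} that the invariant part is contained
in the constant local system $\A$. Finally $R^2g_*\Q_Z$ is strictly maximal by
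\ref{weighttwo}, hence so is its direct factor $\T$.
\end{proof}

\begin{theorem}\label{cy}
For every even number $n=2m\geq2$ there is a smooth family $f:X\to Y$ of Calabi-Yau
$n$-folds over the compact Shimura curve $Y$ with
$$
\deg(f_*\omega_{X/Y})=\frac n2\cdot\deg(\Omega^1_Y).
$$
Moreover $R^nf_*\Q_X=\T^{\otimes m}\oplus\U$, where $\T^{\otimes m}$ is strictly
maximal and $\U$ is constant, and $R^kf_*\Q_X$ is constant for $k\neq n$.
\end{theorem}
\begin{proof}
For a smooth projective morphism $h:V\to Y$ write
${\bf H}(V)=\bigoplus_kR^kh_*\Q_V$. If an involution acts on $V$ over $Y$, then
${\bf H}(V)^+$ and ${\bf H}(V)^-$ denote the invariant and the anti-invariant part.
By induction on $m$ we construct a smooth family $f:X\to Y$ of Calabi-Yau
$2m$-folds with an involution $\iota_X$ over $Y$, such that:
\begin{enumerate}
\item[i.] The fixed locus $D$ of $\iota_X$ is a non-empty divisor, smooth over $Y$.
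\item[ii.] $f_*\omega_{X/Y}=\sM^m$.
\item[iii.] ${\bf H}(X)^-=\T^{\otimes m}$, whereas ${\bf H}(X)^+$ and ${\bf H}(D)$
are constant.
\end{enumerate}
By \ref{k3} and \ref{lefschetz}, b), this implies the theorem. For $m=1$ take
$X=Z$.

Assume that $X$ is given for some $m$. By i) the involution $\iota_X$ is locally a
reflection, so it acts on $f_*\omega_{X/Y}$ by $-1$. The same holds for $\iota$ and
$Z$. Let
$$
B\longrightarrow X\times_YZ
$$
be the blowing up of $D\times_YC$, with exceptional divisor $\Xi$. The centre is
smooth over $Y$ and of codimension two, and it is the fixed locus of
$j=\iota_X\times\iota$. The involution $j$ lifts to $B$, with fixed locus $\Xi$.
Hence
$$
\hat f:\hat X=B/j\longrightarrow Y
$$
is a smooth family. Let $\hat\iota$ be the involution of $\hat X$ induced by
$\iota_X\times{\rm id}$.

\begin{claim}\label{cyfibres}
The fibres of $\hat f$ are Calabi-Yau manifolds, and
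$\hat f_*\omega_{\hat X/Y}=\sM^{m+1}$.
\end{claim}
\begin{proof}
Fix $y\in Y$, and let $\eta_X$ and $\eta_Z$ be non-zero holomorphic forms of top
degree on $X_y$ and $Z_y$. The holomorphic forms on $B_y$ are spanned by $1$,
$\eta_X$, $\eta_Z$ and $\eta_X\wedge\eta_Z$. Here $j$ changes the sign of $\eta_X$
and $\eta_Z$, and it fixes the other two. So $\hat X_y$ has no holomorphic $p$-forms
for $0<p<2m+2$. The divisor of $\eta_X\wedge\eta_Z$ on $B_y$ is $\Xi_y$, which is the
ramification divisor of $B_y\to\hat X_y$. Hence this form descends to a form without
zeros, and
$\hat f_*\omega_{\hat X/Y}=f_*\omega_{X/Y}\otimes g_*\omega_{Z/Y}$. Finally $B_y$ is
simply connected and $j$ has fixed points. So the quotient is simply connected by
\cite{Ar}.
\end{proof}

\begin{claim}\label{cyinvolution}
The pair $(\hat X,\hat\iota)$ satisfies i) and iii), for $m+1$.
\end{claim}
\begin{proof}
Outside of $\Xi$, the image of a point $(x,w)\in X\times_YZ$ is fixed by
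$\hat\iota$ if and only if $(\iota_Xx,w)$ is equal to $(x,w)$ or to
$(\iota_Xx,\iota w)$, hence if and only if $x\in D$ or $w\in C$. Near the centre
choose anti-invariant local equations $u$ of $D$ and $v$ of $C$. Then $\hat X$ is
covered by two charts with coordinates $(u^2,v/u)$ and $(v^2,u/v)$, together with
invariant coordinates along $D\times_YC$. The involution $\hat\iota$ changes the sign
of $v/u$ and of $u/v$. So its fixed locus is the image of the strict transforms of
$D\times_YZ$ and $X\times_YC$. It is the disjoint union
\begin{equation}\label{fixed}
\hat D=\big(D\times_Y(Z/\iota)\big)\ \sqcup\ \big((X/\iota_X)\times_YC\big).
\end{equation}
This proves i), and it shows that
$$
{\bf H}(\hat D)=\big({\bf H}(D)\otimes{\bf H}(Z)^+\big)\oplus
\big({\bf H}(X)^+\otimes{\bf H}(C)\big)
$$
is constant.

The cohomology of $B$ is the direct sum of ${\bf H}(X)\otimes{\bf H}(Z)$ and of
$({\bf H}(D)\otimes{\bf H}(C))(-1)$, the latter shifted by two degrees. Both $j$ and
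$\iota_X\times{\rm id}$ fix the centre pointwise and preserve $\Xi$. So they act
trivially on the second summand. Taking invariants under $j$ one obtains
\begin{multline}\label{cohomology}
{\bf H}(\hat X)=\big({\bf H}(X)^-\otimes{\bf H}(Z)^-\big)\oplus
\big({\bf H}(X)^+\otimes{\bf H}(Z)^+\big)\\
\oplus\big({\bf H}(D)\otimes{\bf H}(C)\big)(-1).
\end{multline}
The first summand is $\T^{\otimes(m+1)}$, and $\hat\iota$ acts on it by $-1$. The
other two are constant and $\hat\iota$-invariant.
\end{proof}
The two claims complete the induction.
\end{proof}

\begin{remark}\label{notstrict}
For $n\geq4$ the constant part $\U$ in \ref{cy} is not of bidegree $(m,m)$. In fact,
by (\ref{fixed}) and (\ref{cohomology}) it contains a Tate twist of
$H^1(C_0,\Q)\otimes H^1(C_0,\Q)$. So $R^nf_*\Q_X$ itself is not strictly maximal in
the sense of \ref{defmax}.
\end{remark}

One might hope to avoid this summand by using $K3$ surfaces whose involution fixes
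only rational curves. Over a projective base this is impossible, and the family in
\ref{k3} is extremal in the following sense. The formula below is the numerical
counterpart of Yoshikawa's results on the equivariant analytic torsion \cite{Yo}.

\begin{lemma}\label{obstruction}
Let $V\to Y$ be a smooth family of $K3$ surfaces over any projective curve, and let
$\lambda$ be the direct image of $\omega_{V/Y}$. Assume that an involution of $V$
over $Y$ acts on $\lambda$ by $-1$. Let $C$ be its fixed locus, and let $\chi$ be the
Euler characteristic of the structure sheaf of a fibre of $C\to Y$. Then
$$
c_1(\omega_{C/Y})^2=-3\cdot(\chi+4)\cdot\deg(\lambda).
$$
In particular $\chi\leq-4$ if $\deg(\lambda)>0$.
\end{lemma}
\begin{proof}
The quotient $h:R\to Y$ of $V$ is a smooth family of surfaces with $p_g=q=0$ and with
Euler number $12+\chi$. Write $c_i=c_i(T_{R/Y})$. Since $Rh_*\sO_R=\sO_Y$, the
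Grothendieck-Riemann-Roch formula gives $c_1c_2=0$. By the Hurwitz formula the branch
divisor $\Delta\simeq C$ is numerically equivalent to $2c_1+2h^*\lambda$. So
$$
c_2.\Delta=2\cdot(12+\chi)\cdot\deg(\lambda).
$$
On the other hand $T_{R/Y}|_\Delta$ is an extension of the normal sheaf
$(\omega_{C/Y}\otimes\lambda^{-1})^2$ by $\omega_{C/Y}^{-1}$. Hence
$$
c_2.\Delta=-2\cdot c_1(\omega_{C/Y})^2-4\chi\cdot\deg(\lambda).
$$
This proves the formula. Its left hand side is non-negative for every smooth family
of curves.
\end{proof}

\begin{remark}
Dividing the fibres of $Z'$ by the kernel of $\chi_\mu$ one obtains, for $N=5$, double
planes branched along six lines. Double planes of this kind with real multiplication
were studied by Elsenhans and Jahnel \cite{EJ}. The covering involution of their $K3$
models fixes only rational curves. So by \ref{obstruction} they can not be used in
place of $Z$ in the proof of \ref{cy}.
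\end{remark}

In \ref{general} the finitely many fibres over $\varphi^{-1}(\mu)$ contain
$(-2)$-curves. This leaves the following question.

\begin{problem}
Is there a smooth family over a projective curve of genus at least two, with
$p_g(F)>0$ and with $\omega_F$ ample for every fibre $F$, for which (\ref{ara}) is an
equality?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ar} Armstrong, M.A.: The fundamental group of the orbit space of a
discontinuous group. Proc. Cambridge Philos. Soc. {\bf 64} (1968) 299--301
\bibitem{At} Atiyah, M.F.: On analytic surfaces with double points. Proc. Roy. Soc.
London Ser. A {\bf 247} (1958) 237--244
\bibitem{Bor} Borcea, C.: $K3$ surfaces with involution and mirror pairs of
Calabi-Yau manifolds. In: Mirror Symmetry II. AMS/IP Stud. Adv. Math. {\bf 1} (1997)
717--743
\bibitem{BGS} Burr, S.A., Gr\"unbaum, B., Sloane, N.J.A.: The orchard problem. Geom.
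Dedicata {\bf 2} (1974) 397--424
\bibitem{CH} Cynk, S., Hulek, K.: Higher-dimensional modular Calabi-Yau manifolds.
Canad. Math. Bull. {\bf 50} (2007) 486--503
\bibitem{De} Deligne, P.: Th\'eorie de Hodge II. Publ. Math. IHES {\bf 40} (1971)
5--57
\bibitem{EJ} Elsenhans, A.-S., Jahnel, J.: Examples of $K3$ surfaces with real
multiplication. arXiv:1402.4555
\bibitem{Hi} Hirzebruch, F.: Arrangements of lines and algebraic surfaces. In:
Arithmetic and Geometry II. Progr. Math. {\bf 36} (1983) 113--140
\bibitem{HLZ} Hu, T., L\"u, X., Zuo, K.: Maximal destabilization of direct image
sheaves, Arakelov equality and Kobayashi geodesics. Preprint (2026), arXiv:2611.39609
\bibitem{LYZ} L\"u, X., Yang, J., Zuo, K.: Strict Arakelov inequality for a family of
varieties of general type. Electron. Res. Arch. {\bf 30} (2022)
\bibitem{MVZ} M\"oller, M., Viehweg, E., Zuo, K.: Special families of curves, of
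Abelian varieties, and of certain minimal manifolds over curves. In: Global Aspects of
Complex Geometry. Springer (2006), arXiv:math/0512154
\bibitem{Si} Simpson, C.: Harmonic bundles on noncompact curves. J. Amer. Math. Soc.
{\bf 3} (1990) 713--770
\bibitem{Ta} Takeuchi, K.: Commensurability classes of arithmetic triangle groups.
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 24} (1977) 201--212
\bibitem{Tan} Tan, S.-L.: The minimal number of singular fibers of a semistable curve
over $\BP^1$. J. Algebraic Geom. {\bf 4} (1995) 591--596
\bibitem{To} Todorov, A.N.: A construction of surfaces with $p_g=1$, $q=0$ and
$2\leq(K^2)\leq8$. Invent. Math. {\bf 63} (1981) 287--304
\bibitem{Vie} Viehweg, E.: Arakelov (in)equalities. arXiv:0812.3350
\bibitem{VZ1} Viehweg, E., Zuo, K.: Families over curves with a strictly maximal Higgs
field. Asian J. Math. {\bf 7} (2003) 575--598, arXiv:math/0303103
\bibitem{VZ2} Viehweg, E., Zuo, K.: A characterization of certain Shimura curves in the
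moduli stack of Abelian varieties. J. Differential Geom. {\bf 66} (2004) 233--287
\bibitem{Vo} Voisin, C.: Miroirs et involutions sur les surfaces $K3$. Ast\'erisque
{\bf 218} (1993) 273--323
\bibitem{Yo} Yoshikawa, K.-I.: $K3$ surfaces with involution, equivariant analytic
torsion, and automorphic forms on the moduli space. Invent. Math. {\bf 156} (2004)
53--117
\bibitem{Za} Zangani, N.: Algebraic cycles on Todorov surfaces of type $(2,12)$.
arXiv:1905.10123
\end{thebibliography}
\end{document}
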